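\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\ph}{\varphi}

\begin{document}

\title{A Hitchin flow and existence theorems for the generic\\ ${\cal N}=1$ flux vacua of M--theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the ${\cal N}=1$ Minkowski and $AdS_4$ vacua of eleven--dimensional supergravity whose internal spinor has non--zero square are the critical points of Hitchin's $G_2$ functional coupled to one real scalar. The warp factor, the metric and the flux are explicit functions of these two fields, and the Bianchi identity is automatic. With the scalar as time, the equations become a Hamiltonian flow which preserves all of its constraints. It follows that every real analytic half--flat or nearly half--flat 6--manifold sits inside a flux vacuum, and that locally these vacua all arise from the flow. We also prove a global result. Once an arbitrarily small ball is removed from a compact manifold of holonomy $G_2$, every non--constant harmonic function generates a family of exact supersymmetric vacua with flux. We give explicit examples and discuss their type IIA reduction.
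\end{abstract}

\section{Introduction}

Four--dimensional vacua of M--theory with ${\cal N}=1$ supersymmetry and no flux come from manifolds of $G_2$ holonomy. For these one has more than a list of differential conditions. Hitchin showed that they are the critical points of a volume functional, and that they can be generated by a Hamiltonian flow from half--flat 6--manifolds \cite{Hitchin}. One would like to have the same control in the presence of flux.

A first step was taken by Dall'Agata and Prezas \cite{DP}, following \cite{KMT}. They found necessary and sufficient conditions for warped Minkowski vacua in terms of an $SU(3)$ structure, and a version of Hitchin's equations for special--hermitian 6--manifolds. Their internal spinor $\chi$ is null, $\chi^T\chi=0$, which forces the cosmological constant to vanish. Their flow contains undetermined flux components, and the Bianchi identity has to be imposed on it afterwards.

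The general spinor has since been studied from several sides. Torsion conditions were given in \cite{LS,BCL} (with errors in the $AdS_4$ case, as noted in \cite{GMPS}) and in \cite{Grigorian}, where the Bianchi identity was seen to be automatic if $\chi^T\chi\neq0$. Half--flat slices appear in \cite{LS}. For purely magnetic $AdS_4$ vacua, the conditions were reduced in \cite{GMMW} to the closure of a 3--form and a 4--form. In exceptional generalized geometry supersymmetry becomes an integrability condition \cite{CSW}. For Minkowski vacua this splits into involutivity and a moment map, associated with a Hitchin--type functional on the space of generalized $SU(7)$ structures \cite{ASTW}. The generic case $\chi^T\chi\ne0$ is called type 0 there, and involutivity gives a closed $G_2$ form and an exact flux \cite{ASTW,SW}. All these works characterize vacua. To our knowledge none of them gives a determined system or a general existence theorem, and the explicit flux solutions rely on symmetry or on a special ansatz.

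Here we treat all vacua with $\chi^T\chi\neq0$, with or without cosmological constant and Freund--Rubin flux. Away from a hypersurface, these are all the ${\cal N}=1$ vacua outside the class of \cite{DP}. We obtain three results.

First, the whole problem reduces to a $G_2$ form $\ph$ and a function $t$ (Theorem 1). For Minkowski vacua $\ph$ is closed, and supersymmetry is the stationarity of
\[
\int \left(e^{-4\Delta}|dt|^2+e^{4\Delta}+2e^{-2\Delta}\right)\vol_\ph ,
\]
where the warp factor $\Delta$ is an auxiliary field.

Second, $t$ is the time of a Hamiltonian flow of Hitchin type (Theorem 2). The flow has no free functions and leaves no equation to be checked, so it solves the local classification problem in terms of initial data on a 6--manifold.

Third, flux can be turned on in any compact $G_2$--holonomy manifold from which a small ball has been removed (Theorem 3). The solutions are exact, have no continuous isometries, and depend on an arbitrary function on the boundary. We do not construct complete Minkowski solutions or new compact $AdS_4$ solutions.

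The paper is organized as follows. Section 2 collects the algebra of $SU(3)$ and $G_2$ structures. Section 3 derives the reduced equations and proves that they are sufficient. Section 4 contains the two existence theorems and some examples. Section 5 deals with the reduction to type IIA.

\section{Group structures and torsion classes}

\subsection{Six dimensions}

An $SU(3)$ structure is given in a suitable frame by $J=e^{12}+e^{34}+e^{56}$ and $\Psi=\Psi_++i\Psi_-=(e^1+ie^2)(e^3+ie^4)(e^5+ie^6)$. Its intrinsic torsion has 42 components, which are determined by $dJ$ and $d\Psi$ \cite{CS}. The forms $d\Psi_+$ and $d(J^2)$ contain $15+6$ independent ones, and the remaining 21 transform as ${\bf 1}+{\bf 8}+{\bf 6}+\overline{\bf 6}$. The structure is half--flat if $d\Psi_+=d(J^2)=0$. It is nearly half--flat if $d\Psi_+$ is a non--zero constant multiple of $J^2$.

We will need to rescale $J$ and $\Psi$ independently. We call $(\omega,\psi_+)$ a \emph{compatible pair} if $\omega$ and $\psi_++i\psi_-$ are multiples of $J$ and $\Psi$ by two positive functions. Set
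\begin{equation}
\sigma=\tfrac12\omega^2,\qquad V_\omega=\tfrac16\omega^3,\qquad V_\psi=\tfrac14\psi_+\wedge\psi_- .
\end{equation}
The forms $\sigma$ and $\psi_+$ are stable \cite{Hitchin}. Under arbitrary small changes of them, $\omega$ is an analytic function of $\sigma$, $\psi_-$ is an analytic function of $\psi_+$, and
\begin{equation}\label{hvar}
\delta V_\omega=\tfrac12\,\delta\sigma\wedge\omega,\qquad \delta V_\psi=\tfrac12\,\delta\psi_+\wedge\psi_- .
\end{equation}
The changed pair is compatible if and only if $\omega\wedge\psi_+=0$.

\subsection{Seven dimensions}

We take the $\gamma_m$ hermitian and imaginary, with $\gamma_{1\cdots7}=-i$, and let forms act on spinors by Clifford multiplication. The matrices $\gamma_{(p)}$ are symmetric for $p=0,3,4,7$ and antisymmetric otherwise.

A real unit spinor $\eta$ defines a $G_2$ form by $\eta^T\gamma_{(3)}\eta=i\ph$. Conversely, a $G_2$ form defines a metric $g_\ph$, a Hodge star $*_\ph$ and $\pm\eta$. At each point $\nabla\eta$ is determined linearly by $d\ph$ and $d{*_\ph}\ph$ \cite{FG}. We also use that $\delta\vol_\ph=\frac13\delta\ph\wedge*_\ph\ph$, and that $\delta(*_\ph\ph)=-*_\ph\delta\ph$ when $\delta\ph$ is in the ${\bf 27}$ \cite{Joyce}.

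Two real orthonormal spinors $\eta_{1,2}$ define an $SU(3)$ structure $(v,J,\Psi)$, with $v=e^7$. The spinor $\eta_+=(\eta_1+i\eta_2)/\sqrt2=\eta_-^*$ obeys $\gamma_7\eta_+=\eta_+$ and $\gamma_{12}\eta_+=\gamma_{34}\eta_+=\gamma_{56}\eta_+=i\eta_+$. Hence
\begin{equation}\label{table}
\begin{aligned}
\eta_+^\dagger\gamma_{(1)}\eta_+&=v, &\quad \eta_+^\dagger\gamma_{(3)}\eta_+&=iJ\wedge v, &\quad \eta_+^\dagger\gamma_{(4)}\eta_+&=-\tfrac12J^2,\\
\eta_+^T\eta_+&=0, & \eta_+^T\gamma_{(3)}\eta_+&=i\Psi, & \eta_+^T\gamma_{(4)}\eta_+&=i\Psi\wedge v .
\end{aligned}
\end{equation}
The $G_2$ forms of $\eta_1$ and $\eta_2$ are $J\wedge v\pm\Psi_+$, with duals $\frac12J^2\pm\Psi_-\wedge v$. So $\nabla\eta_\pm=0$ at any point where $dv=dJ=d\Psi=0$.

Now let $\chi$ be a complex spinor with $\chi^\dagger\chi=e^\Delta$. Write $b_p=\chi^\dagger\gamma_{(p)}\chi$, $s_p=\chi^T\gamma_{(p)}\chi$ and
\begin{equation}
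z=e^{2\Delta}s_0,\qquad \xi=e^\Delta b_1,\qquad \Phi=e^{2\Delta}s_3,\qquad \Xi=e^\Delta b_4,\qquad n=|z| .
\end{equation}
If $z\neq0$, the real and imaginary parts of $(z/n)^{-1/2}\chi$ are orthogonal. Therefore
\begin{equation}\label{normal}
\chi=e^{\Delta/2}(z/n)^{1/2}\left(\cos\tfrac\theta2\,\eta_++\sin\tfrac\theta2\,\eta_-\right),\qquad 0<\theta\le\tfrac\pi2 ,
\end{equation}
where $\eta_2$ is arbitrary at $\theta=\frac\pi2$. From (\ref{table}) we find
\begin{equation}\label{bil}
n=e^{3\Delta}\sin\theta,\quad \xi=e^{2\Delta}\cos\theta\,v,\quad \Phi=z\Big(\frac{i\ph}{n}-C\Big),\quad \Xi=-n\Sigma-\xi\wedge C,
\end{equation}
with
\begin{equation}\label{forms}
\ph=e^{3\Delta}(\Psi_++\sin\theta\,J\wedge v),\quad C=\cot\theta\,\Psi_-,\quad
\Sigma=\frac{e^{2\Delta}}{n}\Big(\tfrac12J^2+\frac{\Psi_-\wedge v}{\sin\theta}\Big).
\end{equation}

The 3--form $\ph$ is a $G_2$ form. If the metric is $g=g_6+v^2$, then
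\[
g_\ph=e^{2\Delta}(g_6+\sin^2\theta\,v^2),\qquad *_\ph\ph=e^{4\Delta}\big(\tfrac12J^2+\sin\theta\,\Psi_-\wedge v\big),
\]
so that $|\xi|^2_\ph=e^{2\Delta}\cot^2\theta$. Everything can now be expressed through $\ph$, $\xi$ and $z$. The function $y=e^{2\Delta}$ is the unique positive root of
\begin{equation}\label{quartic}
y^4=n^2\left(y+|\xi|_\ph^2\right),
\end{equation}
and, raising the index of $\xi$ with $g_\ph$,
\begin{equation}\label{dict}
g=\frac{g_\ph}{y}+\frac{\xi^2}{y^2},\qquad C=-\frac{\iota_\xi{*_\ph}\ph}{y^2},\qquad
\Sigma=\frac1n\Big(\frac{*_\ph\ph}{y}+\frac{\xi\wedge\iota_\xi{*_\ph}\ph}{y^2}\Big).
\end{equation}

Conversely, any smooth $(\ph,\xi,z)$ with $z\neq0$ arises locally in this way. The root of (\ref{quartic}) is simple, so $y$ and $g$ are smooth. Write $g=A^*g_\ph$ with $A$ positive and self--adjoint, and let $\eta_1$ be the spinor of the $G_2$ form $A^*\ph$. Then (\ref{normal}) reads
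\begin{equation}\label{chi}
\chi=e^{\Delta/2}(z/n)^{1/2}\,\frac{1+\sin\theta+y^{-1}\xi}{\sqrt{2(1+\sin\theta)}}\;\eta_1,\qquad \sin\theta=n\,y^{-3/2},
\end{equation}
which is smooth also at the zeros of $\xi$.

Where $\xi\neq0$ we introduce the compatible pair $\omega=n^{-1/2}e^\Delta J$, $\psi_\pm=e^{3\Delta}\Psi_\pm$. Then
\begin{equation}\label{split}
\ph=\psi_++Q\wedge\xi,\qquad \Sigma=\sigma+P\wedge\xi,
\end{equation}
where
\begin{equation}\label{PQ}
Q=n^{1/2}\tan\theta\;\omega,\qquad P=\frac{\psi_-}{n^2\cos\theta},\qquad \sin\theta=n^{5/2}\,\frac{V_\omega}{V_\psi}.
\end{equation}

\section{Supersymmetry conditions for M--theory with fluxes}

We consider
\begin{equation}
ds^2_{11}=e^{2\Delta}ds_4^2+g,\qquad G=F+f\,\vol_4,\qquad \epsilon=\zeta\otimes\chi+\zeta^*\otimes\chi^* .
\end{equation}
Here $g$, $\Delta$, $F$ and $\chi$ live on a connected 7--manifold $M$, and $f$ is constant. The metric $ds_4^2$ is $AdS_4$ of radius $1/\mu$, or Minkowski if $\mu=0$. The Weyl spinor $\zeta$ obeys $\nabla_\alpha\zeta=-\frac{i\mu}2\gamma_\alpha\zeta^*$, and $\vol_4$ acts on it as $i$. Our $G$ is twice that of \cite{DP}, so the Killing spinor equation is $\nabla_A\epsilon+\frac1{24}(3G\,\Gamma_A-\Gamma_AG)\epsilon=0$. With $u=fe^{-4\Delta}$ and $w=\mu e^{-\Delta}$ it splits into
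\begin{align}
\left(d\Delta+\tfrac16F-\tfrac{i}{3}u\right)\chi+iw\chi^*&=0,\label{A}\\
\nabla_m\chi+\tfrac1{24}(3F\gamma_m-\gamma_mF)\chi+\tfrac{i}{12}u\,\gamma_m\chi&=0.\label{B}
\end{align}

\subsection{Necessary conditions}

We first derive the equations for the bilinears. Versions of them appear in \cite{LS,GMPS}, but we need to know that they hold point by point, as algebraic consequences of (\ref{A}) and (\ref{B}).

Let $\alpha$ be a $q$--form at a point and $\kappa=(-1)^q$. Denote by $(F\alpha)_k$ the term of the Clifford product with $k$ contractions, so that $(\alpha F)_k=(-1)^k(F\alpha)_k$. We use
\[
\gamma^m\iota_m\alpha=q\alpha,\qquad (\iota_m\alpha)\gamma^m=-\kappa q\alpha,\qquad 2\iota_m\alpha=\gamma_m\alpha-\kappa\alpha\gamma_m,
\]
and $\gamma^m\beta\gamma_m=(-1)^r(7-2r)\beta$ for an $r$--form $\beta$. Inserting (\ref{B}) in $(db_{q-1},\alpha)=(\nabla^mb_{q-1},\iota_m\alpha)$, and likewise for $s_{q-1}$, gives
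\begin{align*}
(db_{q-1},\alpha)&=\phantom{-}\tfrac1{12}\sum_k(3k-q)\,\chi^\dagger(F\alpha-\kappa\alpha F)_k\chi+\tfrac{iuq}{12}(1+\kappa)(b_q,\alpha),\\
(ds_{q-1},\alpha)&=-\tfrac1{12}\sum_k(3k-q)\,\chi^T(F\alpha+\kappa\alpha F)_k\chi+\tfrac{iuq}{12}(1+\kappa)(s_q,\alpha).
\end{align*}
Equation (\ref{A}), together with its adjoint and its transpose, gives
\begin{align*}
\tfrac16\chi^\dagger(F\alpha-\kappa\alpha F)\chi&=-2(d\Delta\wedge b_{q-1},\alpha)-\tfrac{iu}3(1+\kappa)(b_q,\alpha)+iw(\chi^T\alpha\chi+\kappa\chi^\dagger\alpha\chi^*),\\
\tfrac16\chi^T(F\alpha+\kappa\alpha F)\chi&=\phantom{-}2(d\Delta\wedge s_{q-1},\alpha)+\tfrac{iu}3(1+\kappa)(s_q,\alpha)-iw(\chi^\dagger\alpha\chi+\kappa\chi^T\alpha\chi^*).
\end{align*}
For $db_0$, $db_1$ and $ds_0$ only one value of $k$ occurs. For $ds_3$ and $db_4$ one has $k=2,4$, and
\[
\chi^T(F\alpha)_4\chi=s_0\,(F,\alpha)\quad(q=4),\qquad \chi^\dagger(F\alpha)_4\chi=(F\wedge b_1,\alpha)\quad(q=5).
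\]
In all five cases $u$ cancels. The equation for $b_0$ allows the normalization $b_0=e^\Delta$, and the result is
\begin{equation}\label{sys}
d(e^{-\Delta}b_0)=0,\quad dz=2i\mu\,\xi,\quad d\xi=0,\quad d\Phi=2i\mu\,\Xi-zF,\quad d\Xi=\xi\wedge F .
\end{equation}

We can therefore write
\begin{equation}
z=c+2i\mu t,\qquad \xi=dt,\qquad n=\sqrt{c^2+4\mu^2t^2},
\end{equation}
with $c$ a real constant. If $\mu=0$ we have used a constant phase of $\chi$ to make $z=c\geq0$, and only $dt$ need be globally defined. The case $\mu=c=0$ is that of \cite{DP}. In every other case $z$ has no zeros, except on the hypersurface $t=0$ when $c=0$. This hypersurface is regular, because $\xi\neq0$ wherever $z=0$. From now on we assume $z\neq0$.

Two scalar equations will also be needed. Contract (\ref{A}) with $\chi^\dagger$. The imaginary part gives $f=3\mu c$, and the real part gives $\frac16\chi^\dagger F\chi=-(d\Delta,b_1)-2\mu^2te^{-3\Delta}$. Since (\ref{B}) implies $\nabla^m(b_1)_m=\frac56\chi^\dagger F\chi$, we obtain
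\begin{equation}\label{teq}
\nabla^m\!\left(e^{4\Delta}\partial_mt\right)+10\mu^2e^{2\Delta}\,t=0 .
\end{equation}

Now substitute (\ref{bil}) in the equation for $d\Phi$. This gives
\[
z\left[F-dC+i\,d(\ph/n)\right]=2\mu\,dt\wedge\ph/n-2i\mu\,n\Sigma .
\]
Divide by $z$ and use $dn=4\mu^2t\,dt/n$. The real part determines the flux,
\begin{equation}\label{flux}
F=dC+\frac{2\mu c}{n^3}\,dt\wedge\ph-\frac{4\mu^2t}{n}\,\Sigma ,\qquad f=3\mu c,
\end{equation}
and the imaginary part is $d\ph=-2\mu c\,\Sigma$. With (\ref{flux}), the last equation in (\ref{sys}) becomes $n\,d\Sigma=0$. So the last two equations in (\ref{sys}) are equivalent to (\ref{flux}) together with
\begin{equation}\label{main}
d\ph+2\mu c\,\Sigma=0,\qquad d\Sigma=0 .
\end{equation}
For $c=0$ these are the conditions found in \cite{GMMW}.

\subsection{Sufficiency}

Suppose that $(\ph,t)$ solves (\ref{main}), and define the fields by (\ref{quartic})--(\ref{chi}) and (\ref{flux}). The square root in (\ref{chi}) exists globally because $z$ stays in a half--plane. These fields satisfy (\ref{sys}). We show by counting dimensions that they satisfy (\ref{A}) and (\ref{B}).

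Fix a point $p$ with $dt\neq0$, so that $0<\theta<\frac\pi2$. Keep the metric, $f$, $\chi(p)$ and $\Delta(p)$ fixed, and regard
\[
(\nabla\chi,\,d\Delta,\,F)\big|_p\in\mathbb R^{112}\oplus\mathbb R^7\oplus\mathbb R^{35}
\]
as unknowns. Equations (\ref{A}) and (\ref{B}) define an affine subspace ${\cal K}$, and (\ref{sys}) defines an affine subspace ${\cal B}$. We have shown that ${\cal K}\subseteq{\cal B}$.

\emph{The space ${\cal K}$ is non--empty and has dimension 27.} Equation (\ref{B}) fixes $\nabla\chi$. The 4--forms act as all real symmetric traceless $8\times8$ matrices. Hence $F\eta_1$ and $F\eta_2$ are arbitrary, except that $\eta_2^TF\eta_1=\eta_1^TF\eta_2$. The spinor $F\chi$ therefore fills the 15--dimensional space of spinors $\rho$ with ${\rm Im}\,\chi^\dagger\rho=0$. The sum of the other terms in (\ref{A}) lies in this space, because $f=3\mu c$. So (\ref{A}) imposes 15 consistent and independent conditions on the 42 components of $(d\Delta,F)$.

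\emph{The space ${\cal B}$ has dimension at most 27.} Its direction is the solution space of (\ref{sys}) with $\mu=0$. Represent an element of this space by fields defined near $p$, with $b_0=e^\Delta$. At $p$ they obey
\[
dz=d\xi=d\ph=d\Sigma=0,\qquad F=dC,\qquad d\theta=-3\tan\theta\,d\Delta .
\]
Let $\widehat d$ be the exterior derivative on a hypersurface tangent to $\ker\xi$ at $p$. Let a dot denote the Lie derivative along the normal vector field $T$ with $\xi(T)=1$. By (\ref{split}),
\begin{equation}\label{point}
\widehat d\psi_+=0,\qquad \widehat d\sigma=0,\qquad \dot\psi_+=\widehat dQ,\qquad \dot\sigma=-\widehat dP .
\end{equation}
The first two equations express $15+6$ of the torsion components of the hypersurface through $\widehat d\Delta$. Suppose that the other 21 components and the 6 components of $\widehat d\Delta$ vanish. Then $\widehat dJ=\widehat d\Psi=\widehat d\theta=0$, and (\ref{point}) gives $\dot\psi_+=\dot\sigma=0$. It follows that $\dot\psi_-=\dot\omega=0$, and from (\ref{PQ}) that $\dot\theta=\dot\Delta=0$. Thus $dv=dJ=d\Psi=0$ at $p$. This implies $F=0$ and $\nabla\eta_\pm=0$, and so $\nabla\chi=0$. The element is zero, which proves the bound.

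We conclude that ${\cal K}={\cal B}$. The Killing spinor equations, and with them (\ref{teq}), hold wherever $dt\neq0$.

It remains to consider an open set on which $dt=0$. There we impose (\ref{teq}), which gives $\mu t=0$. Then $\theta=\frac\pi2$, $\Delta$ is constant, $F=0$ and (\ref{A}) holds identically. Equations (\ref{main}) say that $\ph$ is parallel or nearly parallel, and (\ref{B}) is the standard equivalent equation for its spinor \cite{FG}. By continuity (\ref{A}) and (\ref{B}) hold on all of $M$.

We turn to the field equations. Differentiating the equation for $d\Phi$ in (\ref{sys}) gives $z\,dF=0$, so $dG=0$. The bilinear identities of \cite{GP} then imply $\iota_K(d{*G}+\frac12G\wedge G)=0$, where $K^A=\bar\epsilon\Gamma^A\epsilon$. The 8--form in brackets is $\vol_4$ times an internal form, and $K$ has a non--zero time component, so the 8--form vanishes. The integrability condition of \cite{GP} now reads $E_{AB}\Gamma^B\epsilon=0$, where $E_{AB}=0$ is the Einstein equation. By symmetry $E_{AB}$ is block diagonal, with external block proportional to the metric. Each row is therefore zero or a non--null vector, and so $E_{AB}=0$.

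\subsection{The functional}

Consider
\begin{equation}\label{S}
S[\ph,t,y]=\int\frac1n\left(\frac{|dt|_\ph^2}{y^2}+\frac{y^2}{n^2}+\frac2y\right)\vol_\ph+\frac1{4\mu c}\int\ph\wedge d\ph .
\end{equation}
If $\mu c=0$ we omit the last term, take $\ph$ closed, and vary it by $\delta\ph=d\beta$. All variations, including $\beta$, have compact support.

The equation for $y$ is (\ref{quartic}). To vary $\ph$, note that $|dt|_\ph\vol_\ph=V_\psi\wedge dt$. With (\ref{hvar}) this gives
\[
\delta\big(|dt|_\ph^2\,\vol_\ph\big)=\delta\ph\wedge\big(dt\wedge\iota_{dt}{*_\ph}\ph-\tfrac13|dt|_\ph^2*_\ph\ph\big).
\]
Using (\ref{quartic}), the first integrand in (\ref{S}) then varies by $\delta\ph\wedge\Sigma$, and we recover (\ref{main}). Varying $t$ gives
\[
d\big(n^{-1}y^{-2}*_\ph dt\big)=-2\mu^2t\,n^{-3}\big(4y^2n^{-2}+y^{-1}\big)\vol_\ph .
\]
By (\ref{quartic}) this is the same as $d(ny^{-2}*_\ph dt)=-10\mu^2t\,\vol_\ph/(ny)$. Since $ny^{-2}*_\ph dt=e^{4\Delta}*dt$ and $\vol_\ph=ny^2\vol_g$, it is (\ref{teq}). We have proved the following.

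\begin{theorem}
The ${\cal N}=1$ Minkowski and $AdS_4$ vacua with $\chi^T\chi$ nowhere zero correspond exactly to the critical points of (\ref{S}) with $n>0$, that is, to the solutions $(\ph,t)$ of (\ref{main}) and (\ref{teq}). Equation (\ref{teq}) follows from (\ref{main}) wherever $dt\neq0$. The fields are given by (\ref{quartic})--(\ref{chi}) and (\ref{flux}). They satisfy the Bianchi identity and all the equations of motion without sources.
\end{theorem}

\section{Irreducible 7--manifolds}

We now construct solutions without assuming any isometry.

\subsection{Case I: evolution from a 6--manifold}

Where $dt\neq0$, the gradient lines of $t$ identify $M$ locally with $Y\times I$, for a 6--manifold $Y$ and an interval $I$. In this subsection $d$ is the exterior derivative on $Y$. By (\ref{split}), the equations (\ref{main}) become the constraints
\begin{equation}\label{constr}
d\psi_++2\mu c\,\sigma=0,\qquad d\sigma=0,\qquad \omega\wedge\psi_+=0,
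\end{equation}
and the flow
\begin{equation}\label{flow}
\frac{\partial\psi_+}{\partial t}=dQ+2\mu c\,P,\qquad \frac{\partial\sigma}{\partial t}=-dP .
\end{equation}
By (\ref{PQ}), $P$ and $Q$ are explicit functions of $(\psi_+,\sigma,t)$. They are the derivatives of one density, since (\ref{hvar}) gives
\begin{equation}\label{ham}
{\cal H}=\frac2{n^2}\sqrt{V_\psi^2-n^5V_\omega^2}\,,\qquad \delta{\cal H}=\delta\psi_+\wedge P-\delta\sigma\wedge Q .
\end{equation}

For compact $Y$ and $\mu c=0$, (\ref{flow}) is thus the Hamiltonian flow of $\int{\cal H}$ on Hitchin's phase space $[\psi_+]\times[\sigma]$. The square root replaces his Hamiltonian, which is proportional to $\int(V_\psi-V_\omega)$. For $\mu c\neq0$ the first constraint eliminates $\sigma$, and $2\mu c\,\delta\!\int{\cal H}=\int\delta\psi_+\wedge\partial_t\psi_+$. This is Hamilton's equation for the wedge pairing of 3--forms.

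\begin{theorem}
Choose $\mu$, $c$ and $t_0$ with $n(t_0)>0$. Let $(\omega,\psi_+)$ be a real analytic compatible pair on $Y$ which obeys (\ref{constr}) and $n^{5/2}V_\omega<V_\psi$ at $t_0$. Then (\ref{flow}) has a unique analytic solution near $Y\times\{t_0\}$, and this solution defines an ${\cal N}=1$ vacuum. Conversely, every vacuum is of this form near any point where $z\neq0$ and $dt\neq0$.
\end{theorem}

The right--hand sides of (\ref{flow}) are analytic functions of $t$, of $(\psi_+,\sigma)$ and of their first derivatives along $Y$. They are defined whether or not the pair is compatible. The Cauchy--Kovalevskaya theorem gives unique local solutions, which patch together. The first two constraints are preserved, as one sees by differentiating them in $t$.

For the third we adapt the argument of \cite{Hitchin}; see \cite{CLSS} for the non--compact and nearly half--flat cases without flux. The condition $\omega\wedge\psi_+=0$ is equivalent to $\iota_X\psi_+\wedge\sigma=0$ for all vectors $X$. Let $X$ be a $t$--independent vector field with compact support. For any 3--form $\beta$ we have $\iota_X\beta\wedge\sigma=\beta\wedge\iota_X\sigma$. Integrating by parts and using the first two constraints,
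\begin{align*}
\frac{d}{dt}\int\iota_X\psi_+\wedge\sigma&=\int(dQ+2\mu cP)\wedge\iota_X\sigma+d\iota_X\psi_+\wedge P\\
&=\int L_X\psi_+\wedge P-L_X\sigma\wedge Q=\int L_X{\cal H}=0 .
\end{align*}
As $X$ is arbitrary, the pair stays compatible. So (\ref{split}) defines a $G_2$ form which solves (\ref{main}), and Theorem 1 applies.

For the converse we only have to show that the data are analytic. In harmonic coordinates, and in Coulomb gauge for a local potential of $F$, the field equations form an analytic elliptic system. Hence $g$, $\Delta$ and $F$ are analytic \cite{Morrey}. By (\ref{B}), $\chi$ is parallel for an analytic connection, so $\chi$, $\ph$ and $t$ are analytic too. This completes the proof.

Initial data are plentiful. If $(J,\Psi)$ is analytic and half--flat, take $\omega=aJ$ and $\psi_+=\Psi_+$ with $a$ a small constant. These are data both for Minkowski vacua and for magnetic $AdS_4$ vacua. In the Minkowski case the flux is non--zero unless $Y$ is Calabi--Yau, since $F=0$ forces $\nabla\chi=0$. If instead $d\Psi_+=\lambda J^2$ with $\lambda\neq0$, choose $\mu c\lambda<0$ and take $\omega=aJ$, $\psi_+=-(\mu ca^2/\lambda)\Psi_+$ with $a$ large. These are data for $AdS_4$ vacua with Freund--Rubin flux. In general $V_\omega/V_\psi$ need not be constant, and it determines the warp factor on $Y$ through $e^{-3\Delta}=n^{3/2}V_\omega/V_\psi$.

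\subsubsection{Minkowski vacua as trajectories of positive energy}

For $\mu=0$ a constant shift of $\Delta$ sets $c=n=1$. The density ${\cal H}$ is then conserved at each point, because
\[
\partial_t{\cal H}=dQ\wedge P+dP\wedge Q=d(Q\wedge P)=0 .
\]
In terms of the fixed volume form $\nu={\cal H}/2$, the flow becomes
\begin{equation}\label{poly}
\frac{\partial\psi_+}{\partial t}=d\Big(\frac{V_\omega}{\nu}\,\omega\Big),\qquad
\frac{\partial\sigma}{\partial t}=-d\Big(\frac{V_\psi}{\nu}\,\psi_-\Big),\qquad V_\psi^2-V_\omega^2=\nu^2 .
\end{equation}
These equations are polynomial, since $V_\omega\omega$ is quadratic in $\sigma$ and $V_\psi\psi_-$ is cubic in $\psi_+$. If the last condition is replaced by $V_\psi^2-V_\omega^2=0$, they are Hitchin's equations with lapse $V_\psi/\nu$. Metrics of $G_2$ holonomy and flux vacua are therefore the trajectories of zero and of positive energy of a single system.

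\subsubsection{Nearly K\"ahler base}

Let $dJ_0=3\Psi_{0+}$ and $d\Psi_{0-}=-2J_0^2$, and take $\omega=aJ_0$, $\psi_+=b\Psi_{0+}$, $\nu=E\,\vol_0$ with $E>0$ constant. Then (\ref{poly}) reduces to $\dot b=3a^4/E$, $a\dot a=2b^3/E$ and $b^4-a^6=E^2$. With $a=r^2$ and $W=1+E^2/r^{12}$ we find
\[
ds_{11}^2=W^{1/3}ds_4^2+W^{-7/6}dr^2+W^{-1/6}r^2g_0,\qquad F=d\big(Er^{-3}W^{-1/4}\Psi_{0-}\big).
\]
This is a closed form for the nearly K\"ahler Minkowski solution given implicitly in \cite{LS}.

\subsubsection{Iwasawa base}

The solution on the Iwasawa manifold in \cite{DP} is supported by five--branes. In the present class no sources are needed. Let $de^1=\dots=de^4=0$, $de^5=\alpha_1=e^{13}-e^{24}$ and $de^6=\alpha_2=e^{14}+e^{23}$. Take $\nu=E\,e^{1\cdots6}$ and
\[
\omega=a(e^{12}+e^{34})+a^{-1}e^{56},\qquad \psi_+=p_+\,\alpha_1\wedge e^6+p_-\,\alpha_2\wedge e^5 .
\]
Then $\psi_-=p_+\alpha_2\wedge e^6-p_-\alpha_1\wedge e^5$, $V_\omega=a\,e^{1\cdots6}$ and $V_\psi=p_+p_-\,e^{1\cdots6}$. With $t=Es$, the solution of (\ref{poly}) is $p_\pm=k\pm s$ and $a^2=p_+^2p_-^2-E^2$, for a constant $k>\sqrt E$ and $s^2<k^2-E$. The fields are $e^{3\Delta}=p_+p_-/a$ and
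\begin{equation}\label{iwa}
\begin{aligned}
g&=e^{-\Delta}\Big[a\sum_{i=1}^4(e^i)^2+\frac{p_-}{ap_+}(e^5)^2+\frac{p_+}{ap_-}(e^6)^2\Big]+e^{-4\Delta}p_+^2p_-^2\,ds^2,\\
F&=E\,d\Big(\frac{\alpha_2\wedge e^6}{p_-}-\frac{\alpha_1\wedge e^5}{p_+}\Big).
\end{aligned}
\end{equation}

\subsection{Case II: flux on a $G_2$--holonomy manifold}

The flow describes a neighbourhood of a level set of $t$. The covariant equations also give solutions on manifolds of complicated topology, where $t$ may have critical points. We set $\mu=0$ and $c=1$, so that the equations are
\begin{equation}\label{mink}
d\ph=0,\qquad d\Sigma=0,\qquad d(y^{-2}*_\ph dt)=0 .
\end{equation}
On a closed manifold Minkowski vacua have no flux \cite{MN}, and for type 0 it has been argued that the usual sources do not change this \cite{SW}. The obstruction disappears as soon as there is a boundary.

\begin{theorem}
Let $(N,\ph_0)$ be a closed manifold with holonomy $G_2$. Let $M\neq N$ be a compact connected domain in $N$ with smooth boundary, for instance the complement of a small ball. Let $h$ be a harmonic function on $M$, smooth up to the boundary, and fix an integer $k\geq10$. For small $\lambda$ there is a family of exact ${\cal N}=1$ Minkowski vacua on $M$, with $\ph\in H^k$, $t\in H^{k+1}$ and $t=\lambda h$ on $\partial M$, such that
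\[
g=g_0+O(\lambda^2),\qquad \Delta=\tfrac16\lambda^2|dh|^2+O(\lambda^4),\qquad F=-\lambda\,L_{\nabla h}{*_0}\ph_0+O(\lambda^3).
\]
If $h$ is not constant, the flux is non--zero for small $\lambda\neq0$.
\end{theorem}

The difficulty is that $d\Sigma=0$ is degenerate, because of diffeomorphism invariance. One could handle this with the boundary value problem of \cite{Donaldson}, but that has a possible obstruction space. We instead leave the boundary values of $\ph$ free and extend the linear problem to $N$. As in the gluing method of \cite{Corvino}, the extension is possible because there are no Killing vectors.

For a 5--form ${\cal E}$, let $\pi_\ph{\cal E}$ be the linear map $X\mapsto\iota_X\ph\wedge{\cal E}$. It vanishes exactly when ${\cal E}$ is in the ${\bf 14}$ of $G_2$. We write $\pi=\pi_{\ph_0}$.

\emph{Step 1: the equation for $t$.} Consider the last equation in (\ref{mink}) with $t=\lambda h$ on $\partial M$. Its linearization in $t$ at $(\ph,\lambda,t)=(\ph_0,0,0)$ is the Dirichlet Laplacian. The implicit function theorem gives a unique small solution $t(\ph,\lambda)\in H^{k+1}$, for $\ph$ near $\ph_0$ in $H^k$. It is smooth in both arguments and odd in $\lambda$.

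For $\ph=\ph_0+d\beta$, set ${\cal E}(\beta,\lambda)=d\Sigma$, evaluated on this $t$. The functional (\ref{S}) is invariant under a compactly supported vector field $X$ and is stationary in $t$ and $y$. So $0=\int d\iota_X\ph\wedge\Sigma=-\int\iota_X\ph\wedge d\Sigma$, which means
\begin{equation}\label{noether}
\pi_\ph\,{\cal E}(\beta,\lambda)=0 .
\end{equation}

\emph{Step 2: a surjectivity statement.} Let $U$ be either $N$ or $N\setminus M$, and let $H^k_0(U)$ be the closure in $H^k$ of the sections with compact support in $U$. We claim that $\pi d$ maps the 4--forms in $H_0^k(U)$ onto $H_0^{k-1}(U)$.

The adjoint map is $X\mapsto-L_X\ph_0$, from $H^{1-k}(U)$ to $H^{-k}(U)$, and $L_X\ph_0$ determines $L_Xg_0$ algebraically. We use Ne\v cas' inequality \cite{Necas}: on a bounded Lipschitz domain, for every integer $m$,
\[
\|\phi\|_{H^m}\leq {\rm const}\,\big(\|\nabla\phi\|_{H^{m-1}}+\|\phi\|_{H^{m-1}}\big).
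\]
It carries over to tensors on $U$ by a partition of unity. Apply it to $X$ and then to $\nabla X$, and recall that $\nabla\nabla X$ is a linear combination of $\nabla L_Xg_0$ and curvature times $X$. This gives
\[
\|X\|_{H^{1-k}}\leq {\rm const}\,\big(\|L_X\ph_0\|_{H^{-k}}+\|X\|_{H^{-k}}\big).
\]
The embedding of $H^{1-k}$ in $H^{-k}$ is compact, so the adjoint has closed range.

The kernel of the adjoint consists of Killing vectors on $U$, and there are none. Indeed, $N$ is analytic and has finite fundamental group \cite{Joyce}, so a local Killing vector extends to the compact universal cover \cite{Nomizu}. There it is parallel by Bochner's theorem, and holonomy $G_2$ forces it to vanish. The adjoint is thus injective with closed range, which proves the claim.

Let $Z$ be the Hilbert space of 5--forms $d\rho$ with $\rho\in H^k(M)$, with the quotient norm. The claim for $U=N$ shows that $\pi:Z\to H^{k-1}(M)$ is onto. It therefore has a bounded right inverse $R$.

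\emph{Step 3: the linearized equation.} Since $t(\ph,0)=0$, the derivative of ${\cal E}$ with respect to $\beta\in H^{k+1}(M)$ at $(0,0)$ is ${\cal L}\beta=d\,\delta(*_\ph\ph)$, with $\delta\ph=d\beta$. We claim that its image contains the kernel of $\pi$ in $Z$.

Let $\pi d\rho=0$ on $M$, and extend $\rho$ to an $H^k$ form on $N$. Then $\pi d\rho$ lies in $H_0^{k-1}(N\setminus M)$. By Step 2 we can change $\rho$ outside $M$ so that $\pi d\rho=0$ on all of $N$. The 2--form $*d\rho$ is now coexact and lies in the ${\bf 14}$.

Let $\beta$ be its image under the Green operator of the Hodge Laplacian of $N$. This operator commutes with $d^\dagger$ and with the $G_2$ projections \cite{Joyce}, so $\beta$ is coclosed and lies in the ${\bf 14}$. The latter means $\beta\wedge*\ph_0=0$ and $\beta\wedge\ph_0=-*\beta$. Differentiating both relations shows that $d\beta$ lies in the ${\bf 27}$. Hence ${\cal L}\beta=-d*d\beta=\pm*d^\dagger d\beta=\pm d\rho$. Restricting $\pm\beta$ to $M$ proves the claim.

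\emph{Step 4: the non--linear equation.} The map $(1-R\pi)\,{\cal E}(\beta,\lambda)$ is smooth, even in $\lambda$, and takes values in $\ker\pi\subset Z$. By Step 3 its derivative in $\beta$ at $(0,0)$ is onto. Restricting $\beta$ to the orthogonal complement of the kernel of this derivative, we obtain a smooth curve of zeros $\beta(\lambda)=O(\lambda^2)$. On this curve (\ref{noether}) gives
\[
{\cal E}=R\pi{\cal E}=R(\pi-\pi_\ph){\cal E},\qquad\text{so}\qquad \|{\cal E}\|_Z\leq{\rm const}\,\lambda^2\,\|{\cal E}\|_Z .
\]
Thus ${\cal E}=0$ for small $\lambda$. All of (\ref{mink}) holds, and Theorem 1 gives a vacuum.

We have $t=\lambda h+O(\lambda^3)$, and the stated expansions follow from (\ref{quartic}), (\ref{dict}) and $F=dC$. Finally, $L_{\nabla h}{*_0}\ph_0$ is the action of the symmetric matrix $\nabla\nabla h$ on $*_0\ph_0$, whose stabilizer is $G_2\subset SO(7)$. It vanishes only if $\nabla h$ is parallel, and then $h$ is constant. This completes the proof.

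As in Theorem 2, the solutions are analytic in the interior of $M$ in harmonic coordinates. The boundary value of $h$ is arbitrary, and the leading flux determines $h$ up to a constant, so the family is infinite--dimensional. The metrics have no Killing vectors for small $\lambda$. This is because Korn's inequality $\|X\|_{H^1}\leq{\rm const}\,\|L_Xg\|_{L^2}$ holds on $M$ for $g_0$ and survives a $C^1$--small change of the metric.

\section{Type IIA reduction}

A circle action reduces a vacuum to type IIA without breaking supersymmetry when its generator $K$ preserves the fields and $\chi$. By Theorem 1 this means that $K$ preserves $\ph$, $\xi$ and $z$. So $\xi(K)$ is constant, and it vanishes if $\mu\neq0$. We look at the two cases singled out in \cite{DP}, in a region where $dt\neq0$.

\subsection{Case I: reduction along $v$}

Here $\mu=0$, and $K$ is a constant multiple of $\partial/\partial t$. The solution is a fixed point of (\ref{flow}), so $dQ=dP=0$. Wedge $d(\tan\theta\,\omega)=0$ with $\omega$ and use $d\sigma=0$. This gives $d\theta\wedge\omega^2=0$, so $\theta$ is constant and $d\omega=d\psi_\pm=0$. The 6--manifold is Calabi--Yau and the flux vanishes. The backgrounds with NS flux obtained by this reduction in \cite{DP} therefore have no counterpart with $\chi^T\chi\neq0$.

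\subsection{Case II: reduction orthogonal to $v$}

Now $K$ is tangent to $Y$. By the uniqueness in Theorem 2, invariant initial data stay invariant under the flow. So every analytic half--flat or nearly half--flat structure with a free circle symmetry gives a vacuum of massless type IIA. The dilaton is $e^{4\phi/3}=g(K,K)=|K|^2_\ph/y$, and for Minkowski vacua the NS flux is $H=\iota_KF=-d\,\iota_KC$.

For example, reduce (\ref{iwa}) along the vector dual to $e^6$. This gives
\[
e^{4\phi/3}=\frac{e^{-\Delta}p_+}{a\,p_-},\qquad F_2=\alpha_2,\qquad H=-\frac{E}{p_-^2}\,ds\wedge\alpha_2,
\]
\[
F_4=\frac{E}{p_+^2}\,ds\wedge\alpha_1\wedge e^5+\frac{4Es}{p_+p_-}\,e^{1234}.
\]
This is an exact source--free background in which the dilaton varies and all three fluxes are non--zero.

\end{document}
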